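\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\DeclareMathOperator{\dv}{div}

\title{A Short Proof of the Global Instability of Plane Shocks\\ in Isothermal Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider compactly supported perturbations, of size $\e$, of a two-shock Riemann solution of the isothermal Euler equations. Lai, Xiang and Zhou showed that, under a sign condition on the data, a piecewise smooth solution with two shocks and a contact discontinuity has lifespan at most $C\e^{-2}$ in two dimensions and $\exp(C\e^{-1})$ in three. We deduce both bounds from the finite propagation speed in less than a page, by testing the weak form of the equations with one exponential. We also prove the propagation property across the fronts, which removes the a priori smallness assumption on the solution.
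\end{abstract}

\section{Introduction}

This note deals with the breakdown of piecewise smooth solutions of the generalised Riemann problem for isothermal flow in $N=2$ or $3$ space dimensions.

Smooth compressible flows can become singular however small the data are (cf.\ \cite{Ra,Si}). For data that jump across a hypersurface, local existence was proved by Majda \cite{Ma1,Ma2} for one shock, and by Chen and Li \cite{CL} for composite waves in two dimensions. In one dimension, perturbed shock patterns can persist for all time (cf.\ \cite{LW}). Lai, Xiang and Zhou \cite{LXZ} showed that for $N=2,3$ the pattern of two shocks and a contact discontinuity need not persist, and they bounded its lifespan.

Their proof differentiates two weighted integrals over each of four moving regions. It cancels the boundary terms by the Rankine--Hugoniot conditions and adds corrections for the displacement of the shocks. The three dimensional case is treated separately, with a weight of Bessel type.

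We subtract the plane wave on the whole space, in the sense of distributions. The fronts then never enter the computation. We also choose one good transverse direction at $t=0$ instead of averaging over directions, so that the weight $e^{y_1-t}$ serves in both dimensions. The sum of the two resulting moments satisfies a Riccati inequality.

The use of moments of the density and the transverse momentum, and of the Cauchy--Schwarz inequality to reach a Riccati inequality, is taken from \cite{LXZ}. Exponential weights of this kind are due to Yordanov and Zhang \cite{YZ}. Jin and Zhou \cite{JZ} used a weight in one variable in every dimension, with the slicing estimate \eqref{slice} and a sign condition on the sum of the moments. Sideris \cite{Si2} recently bounded the lifespan of weak solutions by plane averages in a fixed direction, assuming propagation at the sound speed. The Euler results of \cite{JZ,Si2} concern a constant background and use the strict convexity of the pressure, so they do not cover the present problem.

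The remaining ingredient is a bound on the support of the perturbation. In \cite{LXZ} it is inferred from a comparison of wave speeds. A reader who accepts it in that form needs only Section \ref{sec3}, which replaces Sections 3 and 4 of \cite{LXZ}. However, the bound is a uniqueness statement across shocks, and it fails for general entropy solutions \cite{CK}. We therefore prove it in Section \ref{sec4}. That section is the longer one and has no counterpart in \cite{LXZ}. Beyond elementary energy estimates, it uses only the classical solvability of the linear wave equation.

\section{Generalised Riemann Problem and Main Result}

Write $z=(x,y)\in\R\times\R^{N-1}$, and split the velocity accordingly as $\bu=(u,v)$. The isothermal Euler equations are
\begin{equation}\label{euler}
\rho_t+\dv(\rho\bu)=0,\qquad (\rho\bu)_t+\dv(\rho\bu\otimes\bu)+\nabla\rho=0.
\end{equation}
The \emph{plane wave} is a weak solution $(\bar\rho,\bar u,0)$ with
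\[
(\bar\rho,\bar u)=
\begin{cases}
(\rho_l,u_l),& x<\sigma_-t,\\
(\rho_m,0),& \sigma_-t<x<\sigma_+t,\\
(\rho_r,u_r),& x>\sigma_+t,
\end{cases}
\qquad \rho_m>\rho_l,\rho_r>0,\quad u_l>0>u_r.
\]
The middle velocity has been made zero by a Galilean transformation. With $c_+=\rho_m-\rho_r$ and $c_-=\rho_m-\rho_l$, the Rankine--Hugoniot conditions give
\begin{equation}\label{plane}
\sigma_+=\sqrt{\rho_r/\rho_m},\quad \sigma_-=-\sqrt{\rho_l/\rho_m},\quad
\rho_ru_r=-c_+\sigma_+,\quad \rho_lu_l=-c_-\sigma_-.
\end{equation}
In particular $0<|\sigma_\pm|<1$. We prescribe the data
\begin{equation}\label{data}
(\rho,u,v)|_{t=0}=\e(\rho_0,u_0,v_0)(z)+
\begin{cases}
(\rho_l,u_l,0),& x<\e\Pi(y),\\
(\rho_r,u_r,0),& x>\e\Pi(y),
\end{cases}
\end{equation}
where $\rho_0,u_0,v_0$ are smooth and supported in $|z|\le1$, and $\Pi$ is smooth and supported in $|y|\le1$. We take $0<\e\le1$ with $\e|\Pi|\le1$.

A \emph{piecewise smooth solution} on $[0,T)$ is a weak solution that is $C^1$ up to the boundary in each of the four regions cut out by three $C^1$ fronts $x=\Pi_-(t,y)$, $x=\Pi_0(t,y)$ and $x=\Pi_+(t,y)$. The fronts start from $x=\e\Pi(y)$, and $\Pi_-<\Pi_0<\Pi_+$ for $t>0$. The front $\Pi_0$ is a contact discontinuity: no mass crosses it. The fronts $\Pi_\pm$ are shocks for $0\le t<T$: the gas crosses them into the middle region $\Pi_-<x<\Pi_+$, and its density increases as it does so. As in \cite{LXZ}, the solutions considered satisfy
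\begin{equation}\label{density}
0<\rho_*\le\rho\le\rho^*,
\end{equation}
with constants independent of $\e$.

For a unit vector $\omega\in\R^{N-1}$, put
\begin{align*}
X_0(\omega)&=\int_{\R^N}e^{\omega\cdot y}\rho_0\,dz+(\rho_l-\rho_r)\int_{\R^{N-1}}e^{\omega\cdot y}\,\Pi\,dy,\\
Y_0(\omega)&=\int_{\R^N}e^{\omega\cdot y}\rho(0,z)\,v_0\cdot\omega\,dz.
\end{align*}
When $N=2$, an integral over $|\omega|=1$ means the sum over $\omega=\pm1$.

\begin{thm}\label{main}
Suppose that
\begin{equation}\label{sign}
\int_{|\omega|=1}\big(X_0(\omega)+Y_0(\omega)\big)\,d\omega\ge c_0>0,
\end{equation}
with $c_0$ independent of $\e$. Then \eqref{euler}, \eqref{data} has no global piecewise smooth solution. More precisely, there is a constant $C$ independent of $\e$ such that every piecewise smooth solution on $[0,T)$ satisfies
\[
T\le C\e^{-2}\quad\text{if }N=2,\qquad\qquad T\le\exp(C\e^{-1})\quad\text{if }N=3.
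\]
\end{thm}

\begin{rem}
Theorems 2.1 and 2.2 of \cite{LXZ} assume $\int X_0\,d\omega\ge0$ and $\int Y_0\,d\omega\ge c_0$, which imply \eqref{sign}. They also assume that the solution stays within $O(\e)$ of the three constant states (for large $t$ and $|z|$ when $N=2$). We do not need this, so Theorem \ref{main} contains both results.
\end{rem}

\section{Proof of Theorem \ref{main}: Two and Three Dimensional Cases}\label{sec3}

We derive a linear system for two moments of the perturbation and close it by the Cauchy--Schwarz inequality. The finite propagation speed is used in the following form, which is proved in Section \ref{sec4}.

\begin{lem}\label{support}
There is $a>0$, depending only on the plane wave and on $\rho_*,\rho^*$, such that at each time $t<T$ a piecewise smooth solution equals the plane wave outside
\[
B_t=\{z:\ a^2x^2+|y|^2\le(t+2)^2\}.
\]
\end{lem}

The ball $|z|\le t+C$ used in \cite{LXZ} would serve equally well below.

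\begin{proof}[Proof of Theorem \ref{main}]
Here $c$ and $C$ denote positive constants independent of $\e$. By \eqref{sign}, some $\omega$ satisfies $X_0(\omega)+Y_0(\omega)\ge c$. After an orthogonal change of $y$ and $v$, we may assume that $\omega\cdot y=y_1$.

The plane wave is a weak solution and does not depend on $y$. Hence, in distributions on $(0,T)\times\R^N$,
\begin{equation}\label{diff}
\begin{aligned}
(\rho-\bar\rho)_t+(\rho u-\bar\rho\bar u)_x+\dv_y(\rho v)&=0,\\
(\rho v_1)_t+(\rho uv_1)_x+\dv_y(\rho v_1v)+(\rho-\bar\rho)_{y_1}&=0.
\end{aligned}
\end{equation}
Every quantity in parentheses is supported in $B_t$, so we may integrate \eqref{diff} against $e^{y_1-t}$. For the continuous functions
\[
X(t)=\int e^{y_1-t}(\rho-\bar\rho)\,dz,\qquad
Y(t)=\int e^{y_1-t}\rho v_1\,dz,\qquad
Q(t)=\int e^{y_1-t}\rho v_1^2\,dz,
\]
this gives $X'=Y-X$ and $Y'=X-Y+Q$. With $Z=X+Y$, these equations read
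\begin{equation}\label{ode}
Z'=Q\ge0,\qquad \big(e^{2t}(Y-X)\big)'=e^{2t}Q\ge0.
\end{equation}
Since $X(0)=\e X_0(\omega)$ and $Y(0)=\e Y_0(\omega)$, we get $Z\ge c\e$ and $Y-X\ge-C\e e^{-2t}$. So there is $t_1$, independent of $\e$, such that
\begin{equation}\label{YZ}
2Y=Z+(Y-X)\ge Z/2\qquad\text{for }t\ge t_1.
\end{equation}

The slice of $B_t$ at $y_1=t+2-r$ has measure at most $C\big((t+2)r\big)^{(N-1)/2}$. By the Cauchy--Schwarz inequality and \eqref{density},
\begin{equation}\label{slice}
Y^2\le\rho^*Q\int_{B_t}e^{y_1-t}\,dz
\le CQ\,(t+2)^{\frac{N-1}2}\int_0^\infty e^{-r}r^{\frac{N-1}2}\,dr.
\end{equation}
Together, \eqref{ode}--\eqref{slice} give $Z'\ge c\,(t+2)^{-(N-1)/2}Z^2$ for $t_1\le t<T$. If $T>t_1$, divide by $Z^2$ and integrate:
\[
c\int_{t_1}^T(t+2)^{-\frac{N-1}2}\,dt\le\frac1{Z(t_1)}\le\frac C\e.
\]
This yields $T\le C\e^{-2}$ for $N=2$ and $T\le\exp(C\e^{-1})$ for $N=3$.
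\end{proof}

\section{Proof of Lemma \ref{support}: Finite Propagation Speed}\label{sec4}

We first treat the outer regions. We then prove an estimate for the linearised problem between the shocks, and conclude by continuation in time. Fix $T_1<T$ and $L>2T_1+1$. We work where $t\le T_1$ and $|y|\le L-t$. In this section $C$ may depend on the solution and on the compact set considered, and $\partial$ denotes the gradient in all variables, including $t$.

Let $\nu$ be the spatial unit normal to a front, pointing to the right, and let $\lambda$ be the normal speed. On the contact discontinuity, $\rho$ is continuous and $\bu\cdot\nu=\lambda$ on both sides. On $\Pi_\pm$, the Rankine--Hugoniot conditions relate the inner and outer states by
\begin{equation}\label{RH}
\pm(\lambda-\bu^{\rm out}\cdot\nu)=\mu,\qquad
\bu^{\rm in}-\bu^{\rm out}=\pm(\mu-\mu^{-1})\nu,\qquad
\mu=\sqrt{\rho^{\rm in}/\rho^{\rm out}}>1.
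\end{equation}

For $W=(p,\mathbf q)$ with values in $\R\times\R^N$, let $\mathcal LW=(p_t+\dv\mathbf q,\ \mathbf q_t+\nabla p)$. This operator is symmetric hyperbolic, and its coefficient of $\partial_x$ is the matrix $A(p,q_1,q')=(q_1,p,0)$. We have
\begin{equation}\label{energy}
\partial_t|W|^2+\dv(2p\mathbf q)=2W\cdot\mathcal LW,\qquad |2p\mathbf q|\le|W|^2.
\end{equation}
Thus no energy enters a region through a boundary that advances into it with normal speed at least $1$.

\begin{lem}\label{outer}
To the right of $\Pi_+$, and up to the shock, the solution equals $(\rho_r,u_r,0)$ wherever $\max(x,0)^2+|y|^2\ge(t+1)^2$. The symmetric statement holds to the left of $\Pi_-$.
\end{lem}

\begin{proof}
Let $D$ be the compact set of these points with $t\le T_1$, $|y|\le L-t$ and $x\le M-(1-u_r)t$. Here $M$ is so large that the last inequality is strict on the shock. The function $V=(\rho-\rho_r,\rho(u-u_r),\rho v)$ vanishes on $D$ at $t=0$. By Galilean invariance, $|(\mathcal L+u_r\partial_x)V|\le C|V|$ on $D$.

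Each point of $D$ with $t>0$ is a limit of earlier interior points: move slightly to the right if the point is on the shock, and then back in time. So there is a largest $s\le T_1$ such that $V=0$ on $D\cap\{t\le s\}$.

Pass to the frame moving with velocity $(u_r,0)$. Since $u_r<0$, the lateral boundaries other than the shock advance into $D$ with speed at least $1$. By \eqref{RH}, the shock does so with speed greater than $1$ for $t\le s$, and by compactness for slightly longer. If $s<T_1$, then \eqref{energy} and Gronwall's inequality give $V=0$ beyond time $s$, a contradiction. Since $M$, $L$ and $T_1$ are arbitrary, the lemma follows.
\end{proof}

Let $\Gamma=\{t\ge0,\ \sigma_-t\le x\le\sigma_+t\}$ and $\kappa=\frac12\min|\sigma_\pm|$. Define the $1$-Lipschitz function
\[
\ell(z)=\big((\kappa x/\sigma_\pm)^2+|y|^2\big)^{1/2}\qquad\text{for }\pm x\ge0,
\]
and, for $s\le T_1$, the sets
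\begin{align*}
K_s&=\{(t,z)\in\Gamma:\ t\le s,\ \ \ell(z)\ge t+1,\ \ |y|\le L-t\},\\
S_s&=\{(t,y):\ 0\le t\le s,\ \ \kappa^2t^2+|y|^2\ge(t+1)^2,\ \ |y|\le L-t\}.
\end{align*}
The set $K_s$ projects onto $S_s$, which parametrises both of its faces $x=\sigma_\pm t$. Within $\Gamma$, the set $K_s$ contains the backward light cone of each of its points. If $(t,y)\in S_s$, then $[0,t]\times\{y\}\subset S_s$ and $|y|\ge1$. We write $\|W(t)\|$ for the $L^2$ norm on a time section of $K_s$, and $\|\cdot\|_S$ for the $L^2(S_s)$ norm, summed over the two faces.

The next estimate is of the type proved by Majda \cite{Ma1} for uniformly stable shocks. For isothermal flow it follows from a duality argument in the manner of Holmgren.

\begin{lem}\label{linear}
Let $W$ be continuous on $K_s$ with bounded first derivatives, and let $h_\pm\in C^1(S_s)$ vanish at $t=0$. Suppose that
\begin{equation}\label{lin}
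\mathcal LW=f\ \text{ in }K_s,\qquad
(A-\sigma_\pm)W=c_\pm(\partial_th_\pm,\ \sigma_\pm\partial_th_\pm,\ \nabla_yh_\pm)+g_\pm\ \text{ on }x=\sigma_\pm t.
\end{equation}
Then
\[
E:=\sup_{t\le s}\|W(t)\|+\|\partial h\|_S\le CF,\qquad\text{where }F:=\int_0^s\|f(t)\|\,dt+\|g\|_S.
\]
\end{lem}

\begin{proof}
We first bound $\nabla_yh$. Take smooth functions $\theta_\pm$ with compact support in the interior of $S_s$. We use the following classical fact on the Dirichlet problem with timelike boundary (see \cite[Section 24.1]{Ho}). There is a solution $\psi$ of $\psi_{tt}=\Delta\psi$, smooth in $\Gamma\cap\{t>0\}$, that equals $\theta_\pm$ on $x=\sigma_\pm t$ and vanishes for $t\ge s$. It is supported in the backward light cones of the supports of $\theta_\pm$, and hence in $K_s$.

Solve $b_{tt}-\Delta_yb=\psi_x(t,0,y)$ with $b=0$ for $t\ge s$. Then $b$ is supported in $t+1\le|y|\le L-t$. So $b+\int_0^x\psi\,dx'$ is again a solution of the wave equation supported in $K_s$. Repeating this step gives such a solution $\Psi$ with $\Psi_{xx}=\psi$.

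Any such solution $\phi$ vanishes for $t\ge s$ and satisfies
\[
\frac d{dt}\|\partial\phi(t)\|^2=\sum_\pm\int_{x=\sigma_\pm t}\big(|\sigma_\pm|\,|\partial\phi|^2\pm2\phi_t\phi_x\big)\,dy.
\]
Integrating from $t$ to $s$ and using Young's inequality, we get $\sup_t\|\partial\phi(t)\|+\|\partial\phi\|_S\le C\|\phi_x\|_S$. Apply this first to $\Psi_x$, which gives $\|\Psi_{xy_j}\|_S\le C\|\theta\|_S$, and then to $\phi=\Psi_{y_j}$. The field $\Phi=(-\phi_t,\nabla\phi)$ therefore satisfies
\begin{equation}\label{dual}
\mathcal L\Phi=0,\qquad \sup_t\|\Phi(t)\|+\|\Phi\|_S\le C\|\theta\|_S.
\end{equation}
On either face, with the index $\pm$ omitted, integration by parts gives
\[
\int_{S_s}\Phi\cdot(h_t,\sigma h_t,\nabla_yh)
=\int_{S_s}h\,(\phi_{tt}-\sigma^2\phi_{xx}-\Delta_y\phi)
=(1-\sigma^2)\int_{S_s}h\,\theta_{y_j}
=-(1-\sigma^2)\int_{S_s}\theta\,h_{y_j}.
\]
There is no term at $t=0$, because $h=O(t)$ and $\Phi\in L^2(S_s)$. Now integrate $\Phi\cdot\mathcal LW$ over $K_s$. Since $\|W(t)\|\to0$ as $t\to0$, we find
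\[
\int_{K_s}\Phi\cdot f=\sum_\pm\pm\int_{S_s}\Big(\Phi\cdot g_\pm-c_\pm(1-\sigma_\pm^2)\,\theta_\pm\,\partial_{y_j}h_\pm\Big).
\]
As $\theta_\pm$ are arbitrary, \eqref{dual} yields $\|\nabla_yh\|_S\le CF$.

Next integrate \eqref{energy} over $K_t$ for $t\le s$. Energy can enter only through the faces. The matrices $A-\sigma_\pm$ are invertible, and by \eqref{lin} the outward flux through a face is
\[
\pm W\cdot(A-\sigma_\pm)W
=c_\pm^2\Big(\frac{|\sigma_\pm|(3+\sigma_\pm^2)}{1-\sigma_\pm^2}(\partial_th_\pm)^2-\frac{|\nabla_yh_\pm|^2}{|\sigma_\pm|}\Big)+O\big(|g|\,|\partial h|+|g|^2\big).
\]
The coefficient of $(\partial_th_\pm)^2$ is positive. With the bound on $\nabla_yh$, this gives $E^2\le C(EF+F^2)$, and hence $E\le CF$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{support}]
Put $h_\pm=\Pi_\pm-\sigma_\pm t$. Map $\Gamma$ onto the closed middle region by $(t,x,y)\mapsto(t,\xi,y)$, where $\xi$ is affine in $x$ and equals $\Pi_\pm$ at $x=\sigma_\pm t$. Then
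\begin{equation}\label{xi}
|\partial(\xi-x)|\le C\big(|\partial h|+|h|/t\big).
\end{equation}
Let $W$ be the pull-back of $(\rho-\rho_m,\rho\bu)$. We claim that for all $s\le T_1$,
\begin{equation}\label{claim}
W=0\ \text{ on }K_s,\qquad h=0\ \text{ and }\ \partial h=0\ \text{ on }S_s.
\end{equation}
On the contact discontinuity, this refers to both traces of $W$.

\emph{Step 1: the initial time.}
For $t=0$ and $|y|\ge1$, we have $\Pi=0$ and $\nabla\Pi=0$, and the outer states are unperturbed. The two middle states have the same $\rho$ and $u$. By \eqref{RH}, both have $v=0$, and
\[
u=u_r+\sqrt{\rho/\rho_r}-\sqrt{\rho_r/\rho}=u_l-\sqrt{\rho/\rho_l}+\sqrt{\rho_l/\rho}.
\]
By monotonicity, the only solution is $(\rho,u)=(\rho_m,0)$, and then $\partial_t\Pi_\pm=\sigma_\pm$. So \eqref{claim} holds for $s=0$.

\emph{Step 2: continuation.}
Let $s_0$ be the supremum of the times for which \eqref{claim} holds. It holds at $s_0$ by continuity. Only a contact point of $K_{s_0}$ at time $s_0>0$ needs comment. There $W$ vanishes in the backward light cone, so one trace vanishes and $\lambda=0$. The cone therefore meets both sides, and both traces vanish.

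Suppose that $s_0<T_1$, and take $s>s_0$ close to $s_0$. By compactness,
\[
\delta:=\sup_{K_s}|W|+\sup_{S_s}|\partial h|\longrightarrow0\qquad\text{as }s\downarrow s_0.
\]
Also $|h|\le\delta t$ on $S_s$.

We check that $W$ has no jump in $K_s$. Let $\bu^\pm$ be the traces on the contact discontinuity and $[\bu]=\bu^+-\bu^-$. The momentum equation gives
\[
(\partial_t+\bu^+\cdot\nabla)[\bu]=-([\bu]\cdot\nabla)\bu^--[\nabla\log\rho].
\]
Here $[\bu]$ is tangent to the front and $[\nabla\log\rho]$ is normal to it. So $\frac d{dt}|[\bu]|^2\le C|[\bu]|^2$ along the paths of $\bu^+$ on the front. By \eqref{xi}, the pulled-back paths have speed $O(\delta)<1$ in $K_s$. Traced backwards, they therefore stay in $K_s$ and reach $K_{s_0}$, where $[\bu]=0$. Hence $[\bu]=0$ in $K_s$, and $W$ is continuous there with bounded derivatives.

We can now apply Lemma \ref{linear}. Since $\mathcal L(\rho-\rho_m,\rho\bu)=(0,-\dv(\rho\bu\otimes\bu))$, the chain rule and \eqref{xi} show that $f=\mathcal LW$ satisfies
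\[
|f|\le C\big(|W|+|\partial h|+|h|/t\big).
\]
Hardy's inequality $\|h/t\|_S\le2\|h_t\|_S$ gives $\|f\|_{L^2(K_s)}\le CE$. Moreover $f=0$ for $t<s_0$.

On $S_s$ we have $\pm\Pi_\pm\ge\kappa t$ once $\delta\le\kappa$, so the outer states are unperturbed by Lemma \ref{outer}. Subtract the Rankine--Hugoniot conditions of the plane wave from those of the solution, both in conservation form, and use \eqref{plane}. The result is the boundary condition in \eqref{lin}, with $|g|\le C|W|(|W|+|\partial h|)$. That condition implies $|W|\le C(|\partial h|+|g|)$ on the faces, so $|g|\le C\delta|\partial h|$ for small $\delta$. Lemma \ref{linear}, whose constant does not depend on $s$, gives
\[
E\le C\big(\sqrt{s-s_0}+\delta\big)E.
\]
Thus $E=0$ for $s$ close to $s_0$, which contradicts the choice of $s_0$. This proves \eqref{claim} for all $T_1$ and $L$.

\emph{Step 3: the support.}
Let $C_0=\sqrt{\rho^*/\rho_*}\ge1$. We show that $\Pi_+<C_0t+2$. This holds at $t=0$, and by \eqref{claim} it holds for $|y|\ge t+1$. If it failed, there would be a first point of equality, at which $\nabla_y\Pi_+=0$ and $\partial_t\Pi_+\ge C_0$. But at that point Lemma \ref{outer} and \eqref{RH} give $\partial_t\Pi_+=u_r+\mu<C_0$. In the same way $\Pi_->-C_0t-2$. By Lemma \ref{outer}, the solution equals the plane wave for $|x|>C_0t+2$.

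Set $a=\kappa/(2C_0)$, and consider a point at which the solution differs from the plane wave. If $\kappa^2t^2+|y|^2\ge(t+1)^2$, then \eqref{claim} and Lemma \ref{outer} force $\ell(z)<t+1$, so $z\in B_t$. Otherwise $|x|\le C_0t+2$ gives
\[
a^2x^2+|y|^2\le\kappa^2t^2+1+|y|^2\le(t+1)^2+1,
\]
and again $z\in B_t$.
\end{proof}

\end{document}
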